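\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\poly}{\mathrm{poly}}

\title{Escaping from an attractor in high dimensions:\\ Importance sampling at polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite time exit probabilities of gradient diffusions started in local equilibrium, when the dimension $d$, the time horizon and the inverse noise strength $1/\e$ may all be large. The potential is uniformly convex apart from $k$ directions, and may have any number of wells and saddles. We construct an importance sampling scheme that attains relative error $\delta$ for all horizons at once. It evaluates the potential a number of times of order $\e^{-k/2}$ multiplied by a fixed polynomial in $d$, $1/\e$ and $1/\delta$. The same data give mean exit times and all exponentially small relaxation rates. The bounds are nonasymptotic. We also show that the exponent $k/2$ cannot be lowered, and that the cost becomes exponential in $d$ if either the gradient structure or the equilibrium start is dropped.
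\end{abstract}

\section{Introduction}

The subject of this paper is the cost of estimating a small exit probability when the state has many coordinates. The model is the gradient diffusion
\begin{equation}\label{sde}
dX_s=-\nabla V(X_s)\,ds+\sqrt{\e}\,dB_s
\end{equation}
in $\RR^d$, with Gibbs measure $\pi\propto e^{-2V/\e}$. Let $D$ be an open set, which may contain any number of rest points, and let $\tau$ be the exit time from $D$. The process is started in local equilibrium, that is, with law $\pi_D=\pi(\cdot\mid D)$. We wish to estimate
\[
\theta(T)=\PP_{\pi_D}\{\tau\le T\}
\]
with small relative error, and with it the mean exit time and the rates of transition between the wells.

Three parameters make this difficult. When $\e$ is small, escape is exponentially rare. The horizons of interest may be as long as the mean exit time, so that even one trajectory is unaffordable. When $d$ is large, the associated partial differential equation cannot be solved on a grid. The variance of a single sample reflects only part of this. We therefore measure a scheme by the total number of evaluations of $V$ and its derivatives that it needs, including those spent on designing the change of measure.

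Most of the theory of importance sampling for (\ref{sde}) concerns the first parameter. Subsolutions of a Hamilton--Jacobi--Bellman equation give schemes with the optimal decay rate \cite{DW}, and under regularity assumptions the relative error on a fixed horizon can even vanish with $\e$ \cite{VW,Sp}. Dupuis, Spiliopoulos and Zhou \cite{DSZ} showed that when $D$ contains a rest point, the second moment of the natural scheme grows exponentially in $T$. For $d=1$ they built a scheme whose relative error is subexponential in $1/\e$ and does not degrade with $T$. Later work treats splitting over long horizons \cite{BDS}, linear stochastic partial differential equations \cite{SS}, and moderate deviations for nonlinear ones \cite{GSS}. Sharp formulas for mean exit and transition times are also known \cite{BEGK,LMN,Ne}. For nonlinear models, however, these results describe the limit $\e\to0$ for a fixed system. They give no bound on the cost when $d$ is comparable to $1/\e$ or larger. In that regime entropy competes with energy, and the minimum action path need not describe the escape.

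In this paper we control all three parameters together. We assume that the Hessian of $V$ is bounded by $M$, and that $V$ becomes uniformly convex when $\Gamma|\xi|^2/2$ is added, where $\xi$ denotes $k$ of the coordinates. The set $D$ is defined in terms of $\xi$ and has size $L$ in these coordinates. Discretized reaction--diffusion equations of gradient type are examples, with $k$ independent of the mesh. Theorem \ref{main} gives a scheme that uses at most
\begin{equation}\label{cost}
\Bigl(\frac{CL^2\Gamma k}{\e}\Bigr)^{k/2}\times\poly\Bigl(d,M,L,\frac1\e,\frac1\delta\Bigr)
\end{equation}
evaluations and returns $\theta(T)$ with relative error $O(\delta)$, simultaneously for all $T\ge\delta$. The polynomial does not depend on $k$. No quasipotential, saddle point or optimal path is supplied to the scheme. Critical points may be degenerate, $\e$ need not be small, and $\xi$ need not be slower than the other coordinates. We know of no earlier guarantee of this kind for the escape probabilities of a class of nonconvex potentials.

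The result is close to the limit of what any method can do. Theorem \ref{lower} shows that the factor $\e^{-k/2}$ is necessary up to logarithms. It also shows that, already for $k=1$, the cost is exponential in $d$ if the process is started exactly at a rest point, or if the drift is not a gradient. For a start at a rest point in a single well, what can still be computed is the law of the exit time after a relaxation period of polynomial length (Corollary \ref{point}).

The scheme leaves the drift unchanged. It divides $D$ into cells and samples short stationary trajectories, each grown forward and backward in time from the least probable cell that it visits. The weights do not accumulate along the path, so time spent near a rest point does no harm. The trajectories determine a finite Markov chain, from which all longer horizons are read off. This part of the argument (Theorem \ref{general}) applies to any potential and any nonlinear reaction coordinate whose cells satisfy a Poincar\'e inequality. It shows that, in this setting, computing escape probabilities is only polynomially harder than sampling the cells and computing their free energies.

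Several ingredients have a history. The finite chain is a Markov state model. Its approximation error was studied in \cite{SNS,DSS}, and Lemma \ref{msm}(ii) is close to the eigenvalue bounds there. Shooting in both directions from a barrier goes back to the reactive flux method \cite{Ch}. Combining equilibrium weights with short unbiased trajectories was proposed in \cite{TN}, and the device of counting each path at one canonical place is that of \cite{KLM}. Approximating a Dirichlet form by random rank one terms comes from graph sparsification \cite{SpS}, where two-sided random walks have also been used \cite{CCLPT}. Polynomial bounds are known for static quantities, by stratification \cite{DTVW} and under low rank nonconvexity \cite{KLR}. For rare events of finite chains, bounds polynomial in the number of states are proved in \cite{CW}. The new point is that a continuous model in high dimension can be reduced to a finite chain with small \emph{relative} error, in both the approximation and the sampling. We have not optimized the polynomial in (\ref{cost}), and we report no numerical experiments.

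The rest of the paper is arranged as follows. Section \ref{s2} states the assumptions and recalls the results we use. Section \ref{s3} proves the lower bounds. Section \ref{s4} describes and analyzes the scheme for a general reaction coordinate. Section \ref{s5} applies it to potentials with $k$ nonconvex directions and proves (\ref{cost}). Three auxiliary lemmas are proved in the Appendix.

\section{Related results on reversible diffusions and sampling}\label{s2}

Write $x=(\xi,y)\in\RR^k\times\RR^{d-k}$, where $1\le k\le d$, and let $\Pi$ be the orthogonal projection on the first factor. Throughout, $\e\in(0,1]$. The main result uses the following assumptions.

\begin{condition}\label{c1}
There are constants $M\ge\Gamma\ge1$ and an integer $L\ge1$ such that:
\begin{enumerate}
\item[(i)] $V\in C^2(\RR^d)$, $V(0)=0$, $\nabla V(0)=0$ and $\|\nabla^2V\|\le M$;
\item[(ii)] $\nabla^2V\ge I-\Gamma\Pi$;
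\item[(iii)] $D=D_0\times\RR^{d-k}$, where $D_0$ is the interior of a nonempty union of closed unit lattice cubes in $[-L,L]^k$.
\end{enumerate}
\end{condition}

The modulus of convexity in (ii) and the side of the cubes in (iii) have been set to one by rescaling time and space. As an example, let $V(x)=\frac12\langle x,Hx\rangle+U(x)$ with $H\ge0$ and $\|\nabla^2U\|\le\Gamma-1$. Then (ii) holds in an eigenbasis of $H$, and $k$ is the number of eigenvalues of $H$ below $\Gamma$. If $H$ is a discretized Laplacian on a fixed domain, this number stays bounded as the mesh is refined.

The process stopped at $\tau$ depends only on $V$ in $\overline D$. We may therefore add $\sum_{\alpha\le k}p(\xi_\alpha)$ to $V$, where $p$ is a convex $C^2$ function vanishing on $[-L-1,L+1]$, with $p''\le2\Gamma$ and $p(s)\ge\Gamma s^2/2-C\Gamma L^2$. This multiplies $M$ by at most $3$. So we can assume that
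\begin{equation}\label{conf}
V(x)\ge|x|^2/2-C\Gamma kL^2,
\end{equation}
and that $\pi$ is a probability measure.

The letters $C,c$ denote positive absolute constants, and $\poly$ denotes a polynomial in $d,M,L,1/\e,1/\delta$ with absolute degree and coefficients. For nonnegative numbers, $a\approx_\eta b$ means $e^{-\eta}b\le a\le e^{\eta}b$. For quadratic forms it means that this holds at every argument.

\subsection{The killed semigroup}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and extend functions on $D$ by zero. Let
\[
\cE_U(g)=\frac\e2\int_U|\nabla g|^2\,d\pi,\qquad \cE=\cE_{\RR^d},\qquad P_tf(x)=\EE_x[f(X_t);\,t<\tau].
\]
Then $P_t=e^{-tA}$, where $A\ge0$ is the self-adjoint operator on $L^2(D,\pi)$ given by the form $\cE$ on $H^1_0(D,\pi)$; see \cite[Section 4.4]{FOT}. Let $\lambda_1\le\lambda_2\le\cdots$ be the min--max values of $A$. The first is the escape rate from $D$, and the other small ones are the rates of relaxation between wells.

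Our basic object is the quadratic form
\[
F_T(f)=\langle f,(I-P_T)f\rangle .
\]
For $G\subset D$, with $\pi_G=\pi(\cdot\mid G)$,
\begin{equation}\label{prob}
F_T(1_G)=\pi(G)\,\PP_{\pi_G}\{\tau\le T\text{ or }X_T\notin G\}.
\end{equation}
In particular $\theta(T)=F_T(1_D)/\pi(D)$. By the spectral theorem $T\mapsto F_T(f)$ is nondecreasing and concave, so
\begin{equation}\label{concave}
F_T\le F_{T'}\le(T'/T)F_T\qquad\text{for }T\le T'.
\end{equation}
The spectral theorem also gives, for $f\in L^2(D,\pi)$ and $g\in H_0^1(D,\pi)$,
\begin{gather}
\|f-P_{t/2}f\|^2\le F_t(f),\qquad \cE(P_tf)\le\cE(P_{t/2}f)\le F_t(f)/t,\label{smooth}\\
F_T(f)\le2\|f-g\|^2+2T\cE(g).\label{test}
\end{gather}
Finally, reversibility gives $F_t(f)=\EE_\pi\Phi(X;f)$, where
\begin{equation}\label{phi}
\Phi(X;f)=\tfrac12\bigl(f(X_t)-f(X_0)\bigr)^2\,1_{\{\tau>t\}}+f(X_0)^2\,1_{\{\tau\le t\}}.
\end{equation}

\subsection{Preliminaries on sampling}

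An \emph{evaluation} is a call that returns $V$, $\nabla V$ and $\Delta V$ at one point. Apart from evaluations, our scheme draws elementary random variables, tests $k$-dimensional Brownian bridges against the faces of $D_0$, and performs linear algebra in dimension equal to the number of cells. We count only the evaluations. Two known results will be used.

\begin{theorem}[Tropp \cite{Tr}]\label{tropp}
Let $Z_j$ be finitely many independent random positive semidefinite quadratic forms on $\RR^N$. Suppose that $\bar Z=\sum_j\EE Z_j$ is positive definite and that $Z_j\le\rho\bar Z$ almost surely. Then for $\delta\in(0,1)$, with probability at least $1-2Ne^{-\delta^2/(3\rho)}$,
\[
(1-\delta)\bar Z\le\sum_jZ_j\le(1+\delta)\bar Z .
\]
\end{theorem}

\begin{theorem}[Lov\'asz and Vempala \cite{LV}]\label{lv}
Let $g$ be a log-concave function on $\RR^d$, supported in a known ball of radius $r_2$. Suppose that $g\ge e^{-b}\sup g$ on a known ball of radius $r_1$. With a number of values of $g$ that is polynomial in $d$, $r_2/r_1$, $b$ and $\log(1/\eta)$, one can sample from $g/\int g$ to within $\eta$ in total variation. With a number polynomial in these and in $1/\delta$, one can compute $\int g$ with relative error $\delta$, with probability at least $1-\eta$.
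\end{theorem}

\section{Limits on the performance of any scheme}\label{s3}

Before constructing the scheme we identify what cannot be done. The bounds in this section apply to every randomized algorithm that learns about the drift only through its values and derivatives (or those of $V$) at finitely many points. We need a large deviation lower bound that is uniform in the dimension.

\begin{lemma}\label{ldlow}
Consider (\ref{sde}) with $-\nabla V$ replaced by an $M$-Lipschitz drift $b$. Suppose that
\[
\dot\phi=b(\phi)+u,\qquad\phi(0)=0,\qquad\tfrac12\int_0^2|u|^2\,ds\le7,\qquad\operatorname{dist}(\phi(2),D)\ge1 .
\]
There is $c_M>0$, depending only on $M$, such that if $\e d\le c_M$ and $\EE|X_0|^2\le c_M$, then $\PP\{\tau\le2\}\ge e^{-8/\e}$.
\end{lemma}

\begin{proof}
Let $\mathbb Q$ be the law of the process with $u$ added to the drift. Under $\mathbb Q$, Gronwall's inequality gives $|X_2-\phi(2)|\le e^{2M}(|X_0|+\sqrt\e\sup_{s\le2}|B_s|)$. Hence $\mathbb Q\{\tau\le2\}\ge0.9$ if $c_M$ is small. The relative entropy of $\mathbb Q$ with respect to $\PP$ is at most $7/\e$. The entropy inequality gives $-\log\PP\{\tau\le2\}\le(7/\e+\log2)/0.9\le8/\e$.
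\end{proof}

\begin{theorem}\label{lower}
There are absolute constants $M,\Gamma,L,c$ with the following property. Suppose that an algorithm makes at most $q$ evaluations and, on every instance of one of the problems below, returns the answer within a factor $2$ with probability at least $3/4$.
\begin{enumerate}
\item[(i)] Condition \ref{c1} holds and the answer is $\theta(\e^{-2})$. Then for each $k$ there is $c_k>0$ such that $q\ge c_k(\e\log(1/\e))^{-k/2}$ for small $\e$.
\item[(ii)] Condition \ref{c1} holds with $k=1$ and $\e=c/d$, the origin is a global minimum of $V$, and the answer is $\PP_0\{\tau\le2\}$. Then $q\ge e^{cd}$ for large $d$.
\item[(iii)] Let $k=1$, $\e=c/d$ and $D=\{|\xi|<L\}$. The drift $b$ is smooth, $\|\nabla b\|\le M$, $-\frac12(\nabla b+\nabla b^{\mathsf T})\ge I-\Gamma\Pi$, and there is a unique stationary law. The answer is $\PP\{\tau\le2\}$ for a start in the stationary law conditioned on $D$. Then $q\ge e^{cd}$ for large $d$.
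\end{enumerate}
\end{theorem}

\begin{proof}
In each case we give a reference instance and a random alternative whose answers differ by more than a factor $4$. Near any fixed point of $\RR^d$ the two coincide except with probability $p$. Run the algorithm on both with the same random seed. The outputs differ with probability at most $qp$, and both are correct with probability at least $1/2$. Hence $q\ge1/(2p)$.

Let $\chi$ be a smooth radial function with values in $[0,1]$, equal to $1$ on the ball of radius $1/4$ and supported in the ball of radius $1/2$. We can take $|\nabla\chi|,\|\nabla^2\chi\|\le C_0$, with $C_0$ independent of the dimension.

(i) Let $D_0=(-1,1)^k$ and take the reference potential $|y|^2/2$. Then $\xi$ is a Brownian motion of variance $\e$, and $\theta(\e^{-2})\to1$. The alternative is
\[
|y|^2/2-\rho^2\chi((\xi-z)/\rho),\qquad\rho^2=k\e\log(1/\e).
\]
The center $z$ is uniform on a set of at least $2c_k'\rho^{-k}$ points, chosen so that the supports of the bumps are disjoint, lie in $[-\frac12,\frac12]^k$ and avoid the origin. Thus $1/(2p)\ge c_k'\rho^{-k}$. Apply (\ref{test}) with $f=1_D$ and a fixed cutoff $g(\xi)$ equal to $1$ on $[-\frac12,\frac12]^k$. For the alternative this gives
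\[
\theta(\e^{-2})\le C_k\,\e^{-1}\rho^{-k}e^{-2\rho^2/\e}\le C_k\,\e^{3k/2-1}\to0 .
\]

In the remaining cases $v$ is uniform on the unit sphere of $\RR^{d-1}$, and the instances differ only where $|y-v|\le1/2$. For fixed $y$ this requires $\langle v,y\rangle\ge\frac{\sqrt3}2|y|>0$, so $p\le e^{-3(d-1)/8}$.

(ii) Let $D_0=(-1,1)$ and $U(\xi)=a(1-\cos2\pi J\xi)$, where $a=1/(4C_0)$ and $J$ is a fixed integer with $4aJ\ge20$. The reference is $U(\xi)+|y|^2$ and the alternative is
\[
U(\xi)\bigl(1-\chi(y-v)\bigr)+|y|^2 .
\]
Both are nonnegative. Both have Hessian at least $\frac32I$ in $y$, and all second derivatives are bounded by absolute constants. So Condition \ref{c1} holds with absolute $M$ and $\Gamma$.

For the reference, $\xi$ is an autonomous one-dimensional diffusion that must climb $J$ barriers of height $2a$. Every exit path has action at least $4aJ$, and the Freidlin--Wentzell upper bound \cite{FW} gives $\PP_0\{\tau\le2\}\le e^{-17/\e}$ for small $\e$. For the alternative take $\phi(s)=(0,sv)$ on $[0,1]$ and $\phi(s)=(2s-2,v)$ on $[1,2]$. Along this path $\nabla V=(0,2y)$, so the action is $13/6+4<7$. Lemma \ref{ldlow} gives $\PP_0\{\tau\le2\}\ge e^{-8/\e}$.

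(iii) Let $L=4$. The reference drift is $-2x$. By (\ref{test}), with a cutoff equal to $1$ on $\{|\xi|\le3\}$, its answer is at most $e^{-17/\e}$ for small $\e$. The alternative is $-2x+15\chi(y-v)e_1$. Here $y$ is an autonomous Ornstein--Uhlenbeck process, and $\xi$ solves a stable linear equation driven by $y$. The stationary law is therefore unique, and it satisfies
\[
\EE|X_0|^2\le C\e d+C\,\PP\{|y_0|\ge\tfrac12\}\le C\e d .
\]
For small $c$ the same bound holds after conditioning on $D$. Control only $y$, along the path $y(s)=(s\wedge1)v$. The action is $13/6+2$, and $\xi(2)\ge15(1-e^{-2})/2>5$. Lemma \ref{ldlow} again gives the lower bound $e^{-8/\e}$.
\end{proof}

In (ii) and (iii) escape uses a channel that is invisible to sampling at the typical values of $y$. For a gradient system in equilibrium, reversibility ties the flux through a region to its Gibbs weight. The next section exploits this.

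\section{Combining local equilibria with short trajectories: A general reaction coordinate}\label{s4}

In this section Condition \ref{c1} is not assumed. The potential $V$ is any $C^2$ function with bounded Hessian for which $\pi$ is a probability measure. The map $\xi:\RR^d\to\RR^k$ is any $C^2$ function whose components satisfy $|\nabla\xi_\alpha|\le1$.

Partition $\RR^k$ by a product grid whose intervals have length at least $r_0$, and assume that $\xi$ lies on a grid hyperplane with $\pi$-probability zero. The \emph{cells} $C_i$ are the preimages under $\xi$ of the boxes of the grid. Two cells are \emph{adjacent}, written $i\sim j$, if they are distinct and their closed boxes meet. Let $U_i$ be the union of $C_i$ and the cells adjacent to it, so that each point lies in at most $3^k$ of the sets $U_i$.

Let $D=\xi^{-1}(D_0)$, where $D_0$ is the interior of the union of the closed boxes numbered $1,\dots,N$. A cell $i\le N$ is a \emph{boundary cell}, written $i\in\partial$, if it is adjacent to a cell outside $D$. Put $w_i=\pi(C_i)$, $\pi_i=\pi(\cdot\mid C_i)$ and $w_*=\min_{i\le N}w_i$.

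\begin{condition}\label{c2}
We have $w_*>0$, and there is $K\ge1$ such that:
\begin{enumerate}
\item[(i)] for each $i\le N$, for $U=C_i$ and for $U=U_i$, and for every $g\in H^1(\RR^d,\pi)$,
\[
\min_{a\in\RR}\int_U(g-a)^2\,d\pi\le K\cE_U(g);
\]
\item[(ii)] each boundary cell $i$ is adjacent to a cell $j$ outside $D$ with $w_i\le2w_j$.
\end{enumerate}
\end{condition}

Part (i) says that the process relaxes within a cell in time $K$. Nothing is assumed about the time it needs to move between cells. Part (ii) holds when the cells along the boundary are thin.

Let $\cS$ be the span of $1_{C_1},\dots,1_{C_N}$. We identify $f\in\cS$ with its vector of values $(f_i)$, and quadratic forms on $\cS$ with symmetric matrices.

\subsection{Simulation scheme}

Fix $\delta\in(0,1/100]$ and $p\in(0,1)$. Suppose that we have numbers $\hat w_i\approx_\delta w_i$ for $i\le N$. A common unknown factor in the $\hat w_i$ does no harm, since it cancels from all probabilities, rates and times below. Order the cells of $D$ by increasing $\hat w_i$, breaking ties by index.

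\emph{Short horizons.} Fix a lag $t$ and integers $n,S$, and let $h=t/n$. Given a path on $[0,t]$ that starts in $D$, list the cells it occupies at those times $jh$, $0\le j\le n$, that satisfy $jh<\tau$.
\begin{itemize}
\item The path is \emph{regular} if consecutive cells in the list are equal or adjacent, and if the last one is a boundary cell whenever $\tau\le t$.
\item Its \emph{pivot} is the pair $(\ell,j)$, where $\ell$ is the lightest cell in the list and $j$ is the first index at which $\ell$ occurs.
\end{itemize}
A path that starts outside $D$ has no pivot. For each cell $\ell\le N$, repeat the following $S$ times, independently.
\begin{enumerate}
\item Draw $j$ uniformly from $\{0,\dots,n\}$ and draw $x$ from $\pi_\ell$.
\item Run two independent solutions $X^-$ and $X^+$ of (\ref{sde}) from $x$. Set $Y_s=X^-_{jh-s}$ for $0\le s\le jh$, and $Y_s=X^+_{s-jh}$ for $jh\le s\le t$.
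\item If $Y$ is regular with pivot $(\ell,j)$, record the quadratic form
\[
f\longmapsto\frac{(n+1)\hat w_\ell}{S}\,\Phi(Y;f),
\]
with $\Phi$ as in (\ref{phi}). Otherwise record zero.
\end{enumerate}
Let $\tilde F_t$ be the sum of the recorded forms.

We run this procedure for the lag $t_*=K/\delta$ and for the lags $\delta e^{i\delta}\le K/\delta^2$, $i=0,1,\dots$. The number of lags is $m\le C\delta^{-1}\log(K/\delta)$. For $\delta\le T<K/\delta^2$ we set $\hat F_T=\tilde F_t$, where $t$ is the largest lag not exceeding $T$.

\emph{Long horizons.} Let $\hat W=\operatorname{diag}(\hat w_i)$ and $\hat E=\tilde F_{t_*}/t_*$. The form $\hat E$ is a nonnegative combination of terms $(f_i-f_j)^2$ and $f_i^2$. Hence $-\hat W^{-1}\hat E$ generates a reversible chain on the cells, with killing. For $T\ge K/\delta^2$ we set
\[
\hat F_T=\hat W\bigl(I-e^{-T\hat W^{-1}\hat E}\bigr).
\]
Let $\hat\lambda_1\le\dots\le\hat\lambda_N$ be the eigenvalues of $\hat W^{-1}\hat E$, and let $\hat\tau=\hat w^{\mathsf T}\hat E^{-1}\hat w/\sum_i\hat w_i$.

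\emph{Parameters.} Let $\kappa=16\cdot9^kK/\delta$. We take $n$ to be the least positive integer with
\begin{equation}\label{n}
\frac{8knN\kappa}{w_*}\exp\Bigl(-\frac{nr_0^2\delta^2}{5\e K}\Bigr)\le\delta,
\qquad\text{and}\qquad
S=\Bigl\lceil\frac{C\kappa n^2}{\delta^2}\log\frac{2Nm}{p}\Bigr\rceil ,
\end{equation}
for a large absolute constant $C$. Any lower bound on $w_*$ can be used in its place. Note that $n$ depends on $w_*$ only through $\log(1/w_*)$.

\subsection{Analysis of the scheme}

There are two sources of error: the sampling, and the passage to a finite chain. For the first we compare $F_t$ with the form
\[
\cG(f)=\sum_{i<j\le N,\ i\sim j}(w_i\wedge w_j)(f_i-f_j)^2+\sum_{i\in\partial}w_if_i^2,\qquad f\in\cS .
\]

\begin{lemma}\label{graph}
For $f\in\cS$ and $g\in H_0^1(D,\pi)$,
\begin{equation}\label{g1}
\max_if_i^2\le\frac{N}{w_*}\,\cG(f),\qquad
\cG(f)\le8\cdot9^k\bigl(\|f-g\|^2+K\cE(g)\bigr).
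\end{equation}
Consequently $\cG\le\kappa F_t$ on $\cS$ for every $t\ge\delta$.
\end{lemma}

\begin{proof}
Every cell of $D$ is joined to a boundary cell by a chain of at most $N$ distinct adjacent cells of $D$. The Cauchy--Schwarz inequality along this chain gives the first bound.

Set $f_j=0$ for cells outside $D$. By Condition \ref{c2}(ii),
\[
\cG(f)\le2\sum_{i\le N}\sum_{j\sim i}(w_i\wedge w_j)(f_i-f_j)^2,
\]
where $j$ now ranges over all adjacent cells. Let $a_i$ be the mean of $g$ on $U_i$. Each term is at most $2w_i(f_i-a_i)^2+2w_j(f_j-a_i)^2$. The inner sum is therefore at most
\[
2\cdot3^k\int_{U_i}(f-a_i)^2\,d\pi\le4\cdot3^k\Bigl(\int_{U_i}(f-g)^2\,d\pi+K\cE_{U_i}(g)\Bigr).
\]
Summing over $i$ gives the second bound. For the last claim take $g=P_{t/2}f$ and use (\ref{smooth}).
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{jump}
The $\PP_\pi$-probability that a path starts in $D$ and is not regular is at most $4kn\exp(-r_0^2/(5\e h))$.
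\end{lemma}

\begin{lemma}\label{sample}
For each lag $t\in[\delta,K/\delta^2]$, with probability at least $1-p/m$, we have $\tilde F_t\approx_{4\delta}F_t$ on $\cS$.
\end{lemma}

\begin{proof}
We first compute the mean. The stationary process is reversible and Markov. Conditioned on $X_{jh}\in C_\ell$, it therefore has the law of the path $Y$ in step 2. The event that the pivot is $(\ell,j)$ is contained in $\{X_{jh}\in C_\ell\}$. As $(\ell,j)$ varies, these events partition $\{X_0\in D\}$. So if each $\hat w_\ell$ were equal to $w_\ell$, the mean of $\tilde F_t(f)$ would be $\EE_\pi[\Phi(X;f);\,X\text{ regular}]$.

By (\ref{g1}) we always have $\Phi(X;f)\le2N\cG(f)/w_*\le2N\kappa F_t(f)/w_*$. Since $h\le K/(n\delta^2)$, Lemma \ref{jump} and (\ref{n}) show that the paths which are not regular contribute at most $\delta F_t(f)$. Thus
\begin{equation}\label{mean}
e^{-\delta}(1-\delta)F_t\le\EE\tilde F_t\le e^\delta F_t .
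\end{equation}

Next we bound a single recorded form, and here the choice of pivot matters. Let $Y$ be regular with lightest cell $\ell$, and erase the loops from its list of cells. If $\tau>t$, then $f(Y_0)-f(Y_t)$ is a sum of at most $n$ differences $f_i-f_j$ over distinct adjacent pairs. If $\tau\le t$, then $f(Y_0)$ is such a sum plus the value of $f$ at a boundary cell. Every cell $i$ in the list has $w_i\ge e^{-\delta}\hat w_\ell$. The Cauchy--Schwarz inequality gives
\[
\hat w_\ell\,\Phi(Y;f)\le e^\delta(n+1)\,\cG(f)\le e^\delta(n+1)\,\kappa F_t(f).
\]
By (\ref{mean}), each recorded form is at most $2(n+1)^2\kappa S^{-1}\,\EE\tilde F_t$. Also $F_t$ is positive definite on $\cS$, by Lemma \ref{graph}. Theorem \ref{tropp} and the choice of $S$ complete the proof.
\end{proof}

We turn to the passage to a finite chain. Let $R$ be the orthogonal projection of $L^2(D,\pi)$ on $\cS$, which averages a function over each cell.

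\begin{lemma}\label{msm}
Let $t>0$ and $\eta=K/t$. Let $Q=RP_tR$, acting on $\cS$, with eigenvalues $q_1\ge\dots\ge q_N$. Then:
\begin{enumerate}
\item[(i)] $\langle f,(I-Q^\nu)f\rangle\approx_\eta F_{\nu t}(f)$ for all $f\in\cS$ and all integers $\nu\ge1$;
\item[(ii)] $1-q_j\approx_\eta1-e^{-t\lambda_j}$ for $j\le N$;
\item[(iii)] $\langle1_D,(I-Q)^{-1}1_D\rangle\approx_\eta\pi(D)\,\EE_{\pi_D}\lceil\tau/t\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=P_t$ and $H=P_{t/2}$. Condition \ref{c2}(i) gives $\|(I-R)g\|^2\le K\cE(g)$ for $g\in H^1_0(D,\pi)$. By (\ref{smooth}), for every $u\in L^2(D,\pi)$,
\begin{equation}\label{key}
\|(I-R)Pu\|^2\le\eta F_t(u),\qquad\|(I-R)Hu\|^2\le\eta F_t(u).
\end{equation}

(i) Let $a_j=\langle f,P^jQ^{\nu-j}f\rangle$. Then $a_1=\langle f,Q^\nu f\rangle$ and $a_\nu=\langle f,P^\nu f\rangle$. Since $P-Q=(I-R)P$ on $\cS$,
\[
a_{j+1}-a_j=\bigl\langle(I-R)P^jf,\,(I-R)PQ^{\nu-j-1}f\bigr\rangle .
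\]
Sum over $1\le j<\nu$, and use (\ref{key}) and the Cauchy--Schwarz inequality:
\[
|a_\nu-a_1|\le\eta\Bigl(\sum_{i<\nu}F_t(P^if)\Bigr)^{1/2}\Bigl(\sum_{i<\nu}F_t(Q^if)\Bigr)^{1/2}.
\]
Because $0\le P\le I$, we have $F_t(P^if)\le\langle f,(P^i-P^{i+1})f\rangle$. So the first sum is at most $\alpha=F_{\nu t}(f)$. On $\cS$ we have $F_t(u)=\langle u,(I-Q)u\rangle$ and $0\le Q\le I$. So the second sum is at most $\beta=\langle f,(I-Q^\nu)f\rangle$. Hence $|\alpha-\beta|\le\eta\sqrt{\alpha\beta}$, which implies $\alpha\approx_\eta\beta$.

(ii) Let $P'=HRH$. Then $P-P'=H(I-R)H\ge0$, and (\ref{key}) gives
\begin{equation}\label{loewner}
I-P\le I-P'\le(1+\eta)(I-P)
\end{equation}
on all of $L^2(D,\pi)$. The operators $P'=(HR)(RH)$ and $Q=(RH)(HR)$ have the same nonzero eigenvalues. The claim follows from the min--max principle.

(iii) For $j\ge1$ we have $Q^j=RH(P')^{j-1}HR$. Summing over $j$,
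\[
\langle1_D,(I-Q)^{-1}1_D\rangle=\pi(D)+\langle H1_D,(I-P')^{-1}H1_D\rangle .
\]
With $P$ in place of $P'$, the right side equals $\sum_{j\ge0}\PP_\pi\{\tau>jt\}=\pi(D)\EE_{\pi_D}\lceil\tau/t\rceil$. Now invert (\ref{loewner}). The inverses exist, because (\ref{g1}) with $f=Rg$ gives
\begin{equation}\label{lam}
\|g\|^2=\|g-Rg\|^2+\|Rg\|^2\le\Bigl(K+\frac{16\cdot9^kKN}{w_*}\Bigr)\cE(g),
\end{equation}
so that $\lambda_1>0$.
\end{proof}

It remains to check that relative errors in the data of a finite chain do not grow with time. For symmetric matrices $W>0$ and $E\ge0$, let $\Psi_T(W,E)=W(I-e^{-TW^{-1}E})$. The proof of the following lemma is in the Appendix.

\begin{lemma}\label{stab}
If $\hat W\approx_\eta W$ and $\hat E\approx_\eta E$ with $\eta\le1/4$, then $\Psi_T(\hat W,\hat E)\approx_{7\eta}\Psi_T(W,E)$ for all $T>0$.
\end{lemma}

\begin{theorem}\label{general}
Assume Condition \ref{c2}. The scheme uses $mNS$ trajectories, each of length at most $K/\delta^2$. With probability at least $1-p$, all of the following hold:
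\begin{enumerate}
\item[(i)] $\hat F_T\approx_{C\delta}F_T$ on $\cS$, for every $T\ge\delta$;
\item[(ii)] $\hat\lambda_j\wedge(\delta^2/K)\approx_{C\delta}\lambda_j\wedge(\delta^2/K)$, for every $j\le N$;
\item[(iii)] $\hat\tau\approx_{C\delta}\EE_{\pi_D}\tau$, provided that $\EE_{\pi_D}\tau\ge K/\delta^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The number of trajectories is $9^kN$ times a polynomial in $k$, $K$, $\e/r_0^2$, $1/\delta$, $\log(1/w_*)$ and $\log(1/p)$. It does not involve the dimension or the horizon. The heights of the barriers enter only through $\log(1/w_*)$. The restrictions in (ii) and (iii) exclude only rates and times that are not exponentially small or large.
\end{remark}

\begin{proof}[Proof of Theorem \ref{general}]
We work on the event that Lemma \ref{sample} holds for all $m$ lags. For $T<K/\delta^2$, part (i) then follows from (\ref{concave}).

Now take $t=t_*$ in Lemma \ref{msm}, so that $\eta=\delta$. Let $W=\operatorname{diag}(w_i)$, and let $E=W(I-Q)/t$, which is the matrix of $F_t/t$. Then $\hat W\approx_\delta W$ and $\hat E\approx_{4\delta}E$.

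Let $T\ge K/\delta^2$ and $\nu=\lfloor T/t\rfloor$, so that $1/\nu\le2\delta$. For $x\in[0,1]$,
\[
0\le e^{-\nu x}-(1-x)^\nu\le\nu x^2e^{-\nu x}\le\nu^{-1}(1-e^{-\nu x}).
\]
Apply this to the eigenvalues of $I-Q$ to get $\langle f,(I-Q^\nu)f\rangle\approx_{2\delta}f^{\mathsf T}\Psi_{\nu t}(W,E)f$. Inequality (\ref{concave}) holds for $\Psi_T$ as well as for $F_T$. With Lemmas \ref{msm}(i) and \ref{stab} we obtain
\[
F_T\approx_{2\delta}F_{\nu t}\approx_{3\delta}\Psi_{\nu t}(W,E)\approx_{2\delta}\Psi_T(W,E)\approx_{28\delta}\hat F_T .
\]

For (ii), the min--max principle and Lemma \ref{msm}(ii) give $t\hat\lambda_j\approx_{5\delta}1-q_j\approx_\delta1-e^{-t\lambda_j}$. The function $(1-e^{-t\lambda})/t$ is increasing in $\lambda$, and it lies between $e^{-\delta}\lambda$ and $\lambda$ when $\lambda\le\delta/t=\delta^2/K$. This proves (ii).

For (iii), the matrix $E^{-1}=t\sum_{j\ge0}Q^jW^{-1}$ has nonnegative entries. Hence
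\[
\hat w^{\mathsf T}\hat E^{-1}\hat w\approx_{4\delta}\hat w^{\mathsf T}E^{-1}\hat w\approx_{2\delta}w^{\mathsf T}E^{-1}w=t\langle1_D,(I-Q)^{-1}1_D\rangle .
\]
Apply Lemma \ref{msm}(iii), and note that $\tau\le t\lceil\tau/t\rceil\le\tau+t$ and $t\le\delta\,\EE_{\pi_D}\tau$.
\end{proof}

\section{Potentials with few nonconvex directions}\label{s5}

We return to Condition \ref{c1} and (\ref{conf}), so that $\xi$ again denotes the first $k$ coordinates. We must choose the cells, and account for the evaluations needed to sample them, weigh them and simulate the trajectories.

\subsection{Choice of the cells}

Divide each coordinate axis of $\RR^k$ into intervals $[jr,(j+1)r]$. Then divide each of these into two end pieces of length $r_0$ and a middle piece. The values are given in Table \ref{tab}. They satisfy $r_0\le r/3$, and $D_0$ is a union of boxes because $1/r$ is an integer. The spacing $r$ is small enough to make the nonconvexity negligible within a cell. The thin end pieces are needed only for Condition \ref{c2}(ii), and they do not affect the order of $N$.

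\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
Parameter & $r$ & $r_0$ & $K$ & $t_*$\\
\hline
Value & $1/\lceil\sqrt{\Gamma k/\e}\,\rceil$ & $\e/(11M^2Ld)$ & $2$ & $2/\delta$\\
\hline
\end{tabular}
\caption{Parameters of the scheme under Condition \ref{c1}.}\label{tab}
\end{table}

\subsection{Analysis of the cost}

Let $Z=\int e^{-2V/\e}dx$. From (\ref{conf}) and $V(x)\le M|x|^2/2$ we get
\begin{equation}\label{tail}
|\log Z|\le\poly,\qquad\pi\{|x|>\Xi\}\le\exp\bigl(\poly-\Xi^2/(2\e)\bigr)\quad\text{for }\Xi>0 .
\end{equation}

\begin{lemma}\label{cells}
Condition \ref{c2} holds with $K=2$. Moreover
\[
N\le\bigl(12L\sqrt{\Gamma k/\e}\bigr)^k,\qquad\log(1/w_*)\le\poly .
\]
\end{lemma}

\begin{proof}
Each axis of $[-L,L]^k$ is cut into $6L/r$ pieces, which gives the bound on $N$. Each cell of $D$ contains a ball of radius $r_0/2$ on which $V\le\poly$. With (\ref{tail}) this gives the bound on $w_*$.

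Any three consecutive pieces have total length $r$. So $U_i$ is the product of $\RR^{d-k}$ and a cube of side $r$, with center $\xi^i$ say. Put
\begin{equation}\label{vi}
V_i=V+\tfrac\Gamma2|\xi-\xi^i|^2,\qquad\text{so that}\qquad\nabla^2V_i\ge I,\qquad0\le\tfrac2\e(V_i-V)\le\tfrac14\ \text{ on }U_i .
\end{equation}
The sets $C_i$ and $U_i$ are convex. By the Brascamp--Lieb inequality \cite{BL}, the measure $e^{-2V_i/\e}dx$ restricted to either set satisfies the inequality of Condition \ref{c2}(i) with constant $1$. Passing from $V_i$ to $V$ changes the density by a factor in $[1,e^{1/4}]$. The constant for $\pi$ is therefore at most $e^{1/4}\le2$.

Now let $i$ be a boundary cell, and let $j$ be an adjacent cell outside $D$. In each coordinate where the intervals of $i$ and $j$ lie in the same unit interval, replace that of $j$ by that of $i$. The new cell $j$ is in the same unit cube as the old one, so it is still outside $D$. In the remaining coordinates the two intervals meet at an integer, so both have length $r_0$. Thus $C_j=C_i+v$ with $|v|\le\sqrt k\,r_0$.

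For fixed $\xi$, the function $V(\xi,\cdot)$ is $1$-strongly convex and its gradient at $y=0$ has norm at most $M|\xi|$. Its minimizer $y^*$ therefore satisfies $|y^*|\le M|\xi|$. An integration by parts bounds the conditional mean of $|y-y^*|^2$ by $\e d/2$. Hence $\int|\nabla V|\,d\pi_i\le M\int|x|\,d\pi_i\le3M^2L\sqrt d$. By Jensen's inequality,
\[
\log\frac{w_j}{w_i}=\log\int e^{-2(V(x+v)-V(x))/\e}\,\pi_i(dx)\ge-\frac{6M^2Ld\,r_0+Md\,r_0^2}{\e}\ge-\frac7{11}>-\log2 .
\qedhere
\]
\end{proof}

The scheme uses a trajectory only through the cells it occupies at the grid times and the grid interval, if any, in which it exits. We call this information its \emph{record}. The next lemma is proved in the Appendix. It is important that the cost depends on the accuracy $\eta$ only through $\log(1/\eta)$.

\begin{lemma}\label{prim}
Let $\eta\in(0,1/e)$ and $\ell\le N$. Each of the following can be done with at most $\poly\cdot\log^C(1/\eta)$ evaluations on average:
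\begin{enumerate}
\item[(i)] compute a number $\hat w_\ell$ that satisfies $\hat w_\ell\approx_\delta Zw_\ell$ with probability at least $1-\eta$;
\item[(ii)] generate the record of the path $Y$ of steps 1 and 2, to within $\eta$ in total variation.
\end{enumerate}
\end{lemma}

For a nonempty union $G$ of cells of $D$, let $\hat\theta_G(T)=\hat F_T(1_G)/\sum_{C_i\subset G}\hat w_i$.

\begin{theorem}\label{main}
Assume Condition \ref{c1} and let $\delta\in(0,1/100]$. The scheme of Section \ref{s4}, with the cells above, can be run with at most
\[
\Bigl(\frac{CL^2\Gamma k}{\e}\Bigr)^{k/2}\poly\Bigl(d,M,L,\frac1\e,\frac1\delta\Bigr)
\]
evaluations. With probability at least $3/4$, all of the following hold.
\begin{enumerate}
\item[(i)] For every $T\ge\delta$ we have $\hat\theta_D(T)\approx_{C\delta}\theta(T)$. More generally, for every nonempty union $G$ of cells of $D$,
\[
\hat\theta_G(T)\approx_{C\delta}\PP_{\pi_G}\{\tau\le T\text{ or }X_T\notin G\}.
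\]
\item[(ii)] For every $j\le N$, $\hat\lambda_j\wedge(\delta^2/2)\approx_{C\delta}\lambda_j\wedge(\delta^2/2)$.
\item[(iii)] If $\EE_{\pi_D}\tau\ge2/\delta^2$, then $\hat\tau\approx_{C\delta}\EE_{\pi_D}\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking for $G$ the cells of one metastable state, (i) gives the probability of having left that state at time $T$, however small this probability and the Gibbs weight of the state may be. For fixed $k$ the cost is polynomial in all the parameters. By Theorem \ref{lower}(i), the exponent of $1/\e$ is optimal up to an additive constant that does not depend on $k$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=1/20$. By Lemma \ref{cells} and (\ref{n}), we have $m,n\le\poly$ and $S\le9^k\poly$. The scheme needs $N$ weights and $mNS\le9^kN\poly$ records.

Apply Lemma \ref{prim} with $\eta=1/(20mNS)$, so that $\log(1/\eta)\le\poly$. All the weights are accurate, up to the common factor $Z$, except with probability $1/20$. The simulated records can be coupled with exact independent ones so that all of them agree, except with probability $1/20$. The expected number of evaluations is at most $9^kN\poly$. We abort the run if the count exceeds $20$ times this bound, which has probability at most $1/20$.

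The conclusions of Theorem \ref{general} therefore hold with probability at least $4/5$. Statements (i)--(iii) follow from them and (\ref{prob}), and the bound on the cost follows from Lemma \ref{cells}.
\end{proof}

We close with the problem of \cite{DSZ}, in which $D$ is a single well and the process starts at the rest point. Theorem \ref{lower}(ii) shows that, under Condition \ref{c1} alone, rare exits during the initial relaxation cannot be estimated in general. The same data do describe everything that happens afterwards.

\begin{corollary}\label{point}
In the setting of Theorem \ref{main}, suppose that $0\in D$, that $\lambda_1\le\delta^2/2$, and that $\lambda_1<\gamma\le\lambda_2$ for some $\gamma\in(0,1]$. There is $t_0\le\poly/\gamma$ such that, if $\PP_0\{\tau>t_0\}\ge1/2$, then on the event of Theorem \ref{main}
\[
\PP_0\{\tau\le t_0+T\mid\tau>t_0\}\approx_{C\delta}1-e^{-\hat\lambda_1T}\qquad\text{for all }T\ge1 .
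\]
\end{corollary}

\begin{proof}
Let $p_t(x,x')$ be the transition density of (\ref{sde}) with respect to Lebesgue measure. Let $\varphi$ be the density with respect to $\pi$ of the law of $X_1$ on $\{\tau>1\}$, for the process started at $0$. By reversibility, $\|\varphi\|^2\le Zp_2(0,0)$. Formula (\ref{girs}) below and $\Delta V\le Md$ give $p_2(0,0)\le\e^{-d/2}e^{Md}$. So $\|\varphi\|\le e^{\poly}$.

The spectral theorem now gives a constant $a$ such that, for $s\ge1$,
\[
\PP_0\{\tau>s\}=\langle\varphi,P_{s-1}1_D\rangle=ae^{-\lambda_1s}+\rho(s),\qquad|\rho(s)|\le e^{\poly-\gamma(s-1)} .
\]
By (\ref{lam}), $\log(1/\lambda_1)\le\poly$. We can therefore choose $t_0\le\poly/\gamma$ so that $|\rho(s)|\le\delta\lambda_1/20$ for $s\ge t_0$. Then $\PP_0\{t_0<\tau\le t_0+T\}$ differs from $\PP_0\{\tau>t_0\}(1-e^{-\lambda_1T})$ by at most $\delta\lambda_1/10$. For $T\ge1$ the latter quantity is at least $\lambda_1/4$. It remains to replace $\lambda_1$ by $\hat\lambda_1$. Theorem \ref{main}(ii), together with the bound $\hat\lambda_1\approx_{C\delta}(1-e^{-t_*\lambda_1})/t_*$ from the proof of Theorem \ref{general}, gives $\hat\lambda_1\approx_{C\delta}\lambda_1$.
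\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

This appendix contains the proofs of Lemmas \ref{jump}, \ref{stab} and \ref{prim}.

\begin{proof}[Proof of Lemma \ref{jump}]
Two closed boxes of the grid that do not meet are at distance at least $r_0$ in some coordinate. A path that starts in $D$ is therefore regular if, on each grid interval, each $\xi_\alpha$ stays strictly within $r_0$ of its value at the left endpoint. By stationarity it suffices to consider one coordinate on $[0,h]$.

We use the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Under $\PP_\pi$ both $X_s$ and $X_{h-s}$ are solutions of (\ref{sde}) in law. Let $\mathcal M$ and $\bar{\mathcal M}$ be the martingale parts of $\xi_\alpha$ along these two processes. Their brackets are at most $\e s$. The drift terms cancel in the identity
\[
\xi_\alpha(X_s)-\xi_\alpha(X_0)=\tfrac12\mathcal M_s-\tfrac12(\bar{\mathcal M}_h-\bar{\mathcal M}_{h-s}).
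\]
The left side can reach $r_0$ in absolute value only if $\sup|\mathcal M|$ or $\sup|\bar{\mathcal M}|$ reaches $2r_0/3$. By the exponential martingale inequality this has probability at most $4\exp(-2r_0^2/(9\e h))$. Sum over the $k$ coordinates and the $n$ intervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Join the pairs $(W,E)$ and $(\hat W,\hat E)$ by a line segment with parameter $\sigma\in[0,1]$. We write $(W,E)$ for the current point and use a dot for $\partial_\sigma$. Then $-2\eta W\le\dot W\le2\eta W$ and $-2\eta E\le\dot E\le2\eta E$.

Fix $f$. Let $u_s=e^{-sW^{-1}E}f$, $v_s=u_s-f$, and $\psi=f^{\mathsf T}W(f-u_T)$. It suffices to prove $|\dot\psi|\le7\eta\psi$. A prime denotes $\partial_s$. Differentiating $Wu'=-Eu$ in $\sigma$, we find
\[
\frac{d}{ds}\bigl[u_{T-s}^{\mathsf T}W\dot u_s\bigr]=-u_{T-s}^{\mathsf T}\bigl(\dot Eu_s+\dot Wu'_s\bigr).
\]
Integrate over $[0,T]$, and use $\dot u_0=0$ and $f-u_T=-\int_0^Tu_s'\,ds$. This gives
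\[
\dot\psi=\int_0^Tu_{T-s}^{\mathsf T}\dot Eu_s\,ds+\int_0^Tv_{T-s}^{\mathsf T}\dot Wv'_s\,ds .
\]
After an integration by parts on $[0,T/2]$, the second integral equals
\[
v_{T/2}^{\mathsf T}\dot Wv_{T/2}+2\int_{T/2}^Tv_{T-s}^{\mathsf T}\dot Wv'_s\,ds .
\]
Expanding $f$ in a $W$-orthonormal eigenbasis of $W^{-1}E$ shows that, for $0<s\le T$,
\[
\int_0^Tu_s^{\mathsf T}Eu_s\,ds\le\psi,\qquad v_s^{\mathsf T}Wv_s\le\psi,\qquad(v'_s)^{\mathsf T}Wv'_s\le\psi/s^2 .
\]
By the Cauchy--Schwarz inequality, $|\dot\psi|\le2\eta(2+2\log2)\psi\le7\eta\psi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prim}]
In this proof, ``polynomial'' means at most $\poly\cdot\log^C(1/\eta)$. It suffices to achieve error $C\eta$.

\emph{Sampling and weighing a cell.} By (\ref{tail}) and Lemma \ref{cells}, there is a polynomial radius $\Xi\ge1$ such that $\pi_\ell\{|x|>\Xi\}\le\eta\delta$. With $V_\ell$ as in (\ref{vi}), the function $e^{-2V_\ell/\e}$ restricted to $C_\ell\cap\{|x|\le\Xi\}$ is log-concave. It satisfies the hypotheses of Theorem \ref{lv} with $r_1=r_0/2$, $r_2=\Xi$ and polynomial $b$. We can therefore sample from it and integrate it. The ratio $e^{2(V_\ell-V)/\e}$ is explicit and lies in $[1,e^{1/4}]$. Rejection gives a sample from $\pi_\ell$. Averaging the ratio over $C\delta^{-2}\log(1/\eta)$ samples, and multiplying by the integral, gives $Zw_\ell$. This proves (i) and implements step 1.

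\emph{Simulating a trajectory.} We use the rejection method of Beskos and Roberts \cite{BR} on steps of a small length $h'$ that divides $h$. By the formulas of Girsanov and It\^o, the law of the solution on $[0,h']$ started at $x$ has the density
\begin{equation}\label{girs}
\exp\Bigl(-\frac{V(\omega_{h'})-V(x)}{\e}-\int_0^{h'}\zeta(\omega_s)\,ds\Bigr),\qquad\zeta=\frac{|\nabla V|^2}{2\e}-\frac{\Delta V}2,
\end{equation}
with respect to the law of $\omega=x+\sqrt\e B$.

Suppose that $|x|\le\Xi$, and let $\rho=\e/(2M\Xi)$. On the ball of radius $\rho$ about $x$ we have $|V-V(x)|\le\e$ and $|\zeta|\le2M^2\Xi^2/\e+Md/2$. Take $h'$ so small that $h'|\zeta|\le1$ on this ball and $2M\Xi h'\le\rho/2$. Both $\omega$ and the diffusion then stay in the ball, except with probability $\eta'=Cd\exp(-c\rho^2/(d\e h'))$.

Write $[a]$ for the number $a$ truncated to $[-1,1]$. Propose $\omega$ and accept it with probability
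\[
\exp\Bigl(-1-\Bigl[\frac{V(\omega_{h'})-V(x)}{\e}\Bigr]\Bigr)\,\exp\Bigl(-\int_0^1\bigl(1+[h'\zeta(\omega_{sh'})]\bigr)\,ds\Bigr).
\]
The second factor is the probability that a unit rate Poisson process on $[0,1]\times[0,2]$ has no point below the graph of the integrand. It can thus be realized with two evaluations on average. The acceptance probability is at least $e^{-4}$, so one step costs $O(1)$ evaluations on average.

On paths that stay in the ball, the acceptance probability equals $e^{-2}$ times (\ref{girs}). The accepted path is therefore within $C\eta'$ of the diffusion in total variation. Given the points at which it was examined, it consists of independent Brownian bridges. Deciding whether it leaves $D$ needs no further evaluation.

We stop the simulation if a step begins outside $\{|x|\le\Xi\}$. Since $\pi_\ell\le\pi/w_*$ and $\pi$ is invariant, the diffusion started from $\pi_\ell$ is outside this ball at any given time with probability at most $\pi\{|x|>\Xi\}/w_*$. The two halves of $Y$ take $t/h'$ steps in all, where $t\le2/\delta^2$. The total error is at most
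\[
\frac{Ct}{h'}\Bigl(\eta'+\frac{\pi\{|x|>\Xi\}}{w_*}\Bigr).
\]
Choose $1/h'$ to be a sufficiently large polynomial in $\Xi$ and the other parameters, which makes the first term at most $\eta$. By (\ref{tail}), the second term is then at most $\eta$ for a sufficiently large polynomial $\Xi$. The number of steps is polynomial, and (ii) follows.
\end{proof}

\end{document}
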